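\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Gm}{\mathfrak{m}}
\newcommand{\Us}{U'_q(\Gg)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Pcl}{P_{\mathrm{cl}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Paths, $R$-matrices and \\ the Kang--Kashiwara Isomorphism}
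\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Kashiwara proved that
$B(\lam)\otimes B_l\cong B_{l-k}\otimes B(\lam')$ for a coherent family of
perfect crystals $\{B_l\}$ and a dominant integral weight $\lam$ of level
$k<l$. We give a short proof, in which the isomorphism is constructed by
moving an element of $B_l$ through a path of level $k$ with the
combinatorial $R$-matrix. The theory of crystals with head is not needed.
\end{abstract}

\section{Introduction}

In \cite{KK}, Kang and Kashiwara found a rule for moving a perfect crystal
past a highest weight crystal of lower level. If $\{B_l\}_{l\ge1}$ is a
coherent family of perfect crystals with automorphism $\sigma$, and $\lam$ is
a dominant integral weight of level $k<l$, the rule reads
\begin{equation}\label{eq:main}
B(\lam)\otimes B_l\cong B_{l-k}\otimes B(\lam'),\qquad \lam'=\sigma^{-1}\lam.
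\end{equation}
For $\widehat{\mathfrak{sl}}_2$ and $k=1$, this is the crystal form of an
intertwiner due to Nakayashiki \cite{Nak}.

The two sides of \eqref{eq:main} are not highest weight crystals. It is easy
to match the finite subset $B_{l-k}\otimes u_{\lam'}$ with a part of
$u_\lam\otimes B_l$, and the difficulty is to extend this matching.
Sections 3 and 4 of \cite{KK} do so by a theory of crystals with head (called
core in the published version). That theory involves the Weyl group action on
regular crystals, a termination theorem for products of the operators
$\te_i^{\max}$, and an extension theorem obtained by gluing along the
subalgebras of rank two.

Our aim is to show that the extension can simply be written down. Put
$\lam_N=\sigma^N\lam$ and $\lam_N'=\sigma^{-1}\lam_N$. By the path
realization, $B(\lam')$ is the increasing union of the sets
$u_{\lam'_N}\otimes B_k^{\otimes N}$. We apply the easy matching to $\lam_N$
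instead of $\lam$, and then move $B_l$ to the right with the combinatorial
$R$-matrix:
\begin{align*}
B_{l-k}\otimes u_{\lam'_N}\otimes B_k^{\otimes N}
&\hookrightarrow B(\lam_N)\otimes B_l\otimes B_k^{\otimes N}\\
&\cong B(\lam_N)\otimes B_k^{\otimes N}\otimes B_l\cong B(\lam)\otimes B_l.
\end{align*}
These maps agree for different $N$ by a uniqueness argument of a few lines,
and their union is \eqref{eq:main} (see Theorem \ref{thm:main}).

Apart from the basic theory of crystal bases, we quote two results. One is the
isomorphism of \cite{KMN1} behind the path realization, which is also used in
\cite{KK}. The other is the existence of the universal $R$-matrix, which
already enters \cite{KMN1} through the energy function. Nothing is quoted from
\cite{KK}, but our Lemmas \ref{lem:raise}\,(a) and \ref{lem:start} are the two
elementary steps of the proof given there, and we reprove them by essentially
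the same arguments. We do not recover the structure theorem
\cite[Theorem 4.7]{KK} for general crystals with regular head.

The closest earlier uses of the $R$-matrix are the following. Miwa and Weston
\cite{MW} identified Nakayashiki's intertwiner with a half transfer matrix,
in which a line of higher spin crosses a semi-infinite row of lines of spin
$1/2$. The map above is a $q=0$ version of this picture. Hong, Kang, Miwa and
Weston \cite[\S3]{HKMW} showed for $\widehat{\mathfrak{sl}}_2$ that
\eqref{eq:main} is compatible with the combinatorial $R$-matrix, and Okado,
Schilling and Shimozono \cite{OSS} combined the two in general type. Both
papers take \eqref{eq:main} as an input, in order to realize tensor products
of highest weight crystals by paths. Here the $R$-matrix is used to prove it.

\section{Quantized Affine Algebras and Crystals}

Let $\Gg$ be an affine Lie algebra with index set $I\ni0$, simple coroots
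$h_i$, and canonical central element $c=\sum_ia_i^\vee h_i$. We write
$\Pcl=\bigoplus_i\Z\Lam_i$ for the classical weight lattice, and
$\alpha_i\in\Pcl$ for the simple roots; those with $i\ne0$ are linearly
independent. Let $P_l^+$ be the set of dominant $\eta\in\Pcl$ of level
$\lan c,\eta\ran=l$. It is not empty for $l\ge1$, since some $\Lam_i$ has
level one. The quantized affine algebra $\Us$ is taken over
$K=\mathbb{C}(q^{1/\gamma})$, with the conventions of \cite[\S2]{KK}. Let
$A\subset K$ be the discrete valuation ring of functions regular at $q=0$,
and $\Gm$ its maximal ideal.

Let $V$ and $W$ be non-zero finite-dimensional integrable $\Us$-modules, and
let $W_z$ be $W$ with $e_0$ and $f_0$ multiplied by $z$ and $z^{-1}$. The
universal $R$-matrix gives an isomorphism $V\otimes W_z\to W_z\otimes V$ over
the field of Laurent series in $z$ (\cite[Appendix A]{AK}, \cite[\S2]{KKOP}).
The equations for such an intertwiner are linear over $K(z)$. They therefore
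have a solution whose entries lie in $K[z]$ and are not all divisible by
$z-1$. Setting $z=1$, we obtain the well-known fact that
\begin{equation}\label{eq:r}
\text{there is a non-zero homomorphism } r:V\otimes W\to W\otimes V.
\end{equation}

Our crystals have weights in $\Pcl$. In all of them except the limit
$B_\infty$ below, $\eps_i(b)$ and $\vp_i(b)$ count how many times $\te_i$ and
$\tf_i$ can be applied to $b$. With $\eps(b)=\sum_i\eps_i(b)\Lam_i$ and
$\vp(b)=\sum_i\vp_i(b)\Lam_i$, we have $\wt b=\vp(b)-\eps(b)$. On
$b_1\otimes b_2$, the operator $\te_i$ acts on the first factor if
$\vp_i(b_1)\ge\eps_i(b_2)$, the operator $\tf_i$ acts on the first factor if
$\vp_i(b_1)>\eps_i(b_2)$, and otherwise they act on the second. Thus
\begin{equation}\label{eq:eps}
\eps_i(b_1\otimes b_2)=\eps_i(b_1)+\max\bigl(0,\eps_i(b_2)-\vp_i(b_1)\bigr).
\end{equation}

We say that $b$ can be {\it raised} to $b'$ if $b'=\be b$ for a possibly empty
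word $\be$ in the $\te_i$'s. A word in the $\te_i$'s and $\tf_i$'s is
injective on the set where it does not vanish. For dominant $\eta$, the highest
weight crystal is denoted by $B(\eta)$; each of its elements can be raised to
the highest weight vector $u_\eta$.

\begin{definition}
A subset $S$ of a crystal $B$ is {\it closed} if $\te_iS\subset S\sqcup\{0\}$
for all $i$. An {\it $\te$-embedding} of a closed subset $S$ into a crystal
$B'$ is an injective map $\theta:S\to B'$ which preserves weights and satisfies
$\theta(\te_is)=\te_i\theta(s)$ for all $i\in I$ and $s\in S$, where
$\theta(0)=0$.
\end{definition}

An $\te$-embedding preserves $\eps$, and hence also $\vp$. It follows from the
tensor product rule that, for any crystal $C$, the subset $S\otimes C$ of
$B\otimes C$ is closed and $\theta\otimes\id_C$ is again an $\te$-embedding.

\section{Perfect Crystals and $R$-matrices}

\begin{definition}[{\cite[Definition 4.6.1]{KMN1}}]\label{def:perfect}
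A finite crystal $B$ is {\it perfect of level $l$} if the following hold.
\begin{itemize}
\item[(a)] $B\otimes B$ is connected. (In particular, so is $B$.)
\item[(b)] For some $\omega\in\Pcl$ we have
$\wt(B)\subset\omega-\sum_{i\ne0}\Z_{\ge0}\alpha_i$, and exactly one element
has weight $\omega$.
\item[(c)] $B\cong\mathcal{B}/{\pm1}$ for a crystal pseudo-base
$(L,\mathcal{B})$ of a finite-dimensional integrable $\Us$-module.
\item[(d)] $\lan c,\eps(b)\ran\ge l$ for all $b\in B$, and both $\eps$ and
$\vp$ restrict to bijections from
$B^{\min}=\{b\mid\lan c,\eps(b)\ran=l\}$ to $P_l^+$.
\end{itemize}
\end{definition}

A pseudo-base is a crystal base up to signs. For each fixed $i$ the signs can
be normalized along the $i$-strings, so the tensor product theorem of
\cite{Kas} applies to pseudo-bases as well.

The next statement is the existence of the {\it combinatorial $R$-matrix}.
It is standard, and goes back to \cite[\S4]{KMN1}; see also \cite[\S2]{OSS}
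and \cite[Proposition 1.4.15]{NS}. We include the argument because the last
two sources assume a true crystal base.

\begin{proposition}\label{prop:R}
If $B$ and $B'$ are perfect crystals and $B\otimes B'$ is connected, then
$B\otimes B'\cong B'\otimes B$.
\end{proposition}

\begin{proof}
Let $V$ and $W$ be the modules given by (c) for $B$ and $B'$, and let $L$ and
$L'$ be the crystal lattices of $V\otimes W$ and $W\otimes V$. Then $L/\Gm L$
and $L'/\Gm L'$ are direct sums of lines $\ell_p$, indexed by $B\otimes B'$ and
$B'\otimes B$ respectively, with $\te_i\ell_p=\ell_{\te_ip}$ and
$\tf_i\ell_p=\ell_{\tf_ip}$ (where $\ell_0=0$). Rescale the homomorphism
\eqref{eq:r} so that $rL\subset L'$ and $rL\not\subset\Gm L'$. It induces a
non-zero map $\bar r:L/\Gm L\to L'/\Gm L'$ which preserves weights and
commutes with all $\te_i$ and $\tf_i$.

If $\bar r$ killed one line, it would kill all of them by connectedness. So it
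kills none. By (b), the two crystals have unique elements $p_0$ and $p_0'$ of
weight $\omega+\omega'$, where $\omega$ and $\omega'$ are the weights given
there for $B$ and $B'$. Hence $\bar r\ell_{p_0}=\ell_{p_0'}$. By connectedness
again, $\bar r\ell_p=\ell_{R(p)}$ for a map $R:B\otimes B'\to B'\otimes B$,
which preserves weights and commutes with all $\te_i$ and $\tf_i$.

If $R(p_1)=R(p_2)$, choose a word $w$ in these operators with $wp_1=p_0$. Then
$R(wp_2)=p_0'$, so $wp_2=p_0$ by its weight, and $p_1=p_2$. Thus $R$ is an
injection between finite sets of the same size.
\end{proof}

From now on, $\{B_l\}_{l\ge1}$ is a family of perfect crystals, $B_l$ being of
level $l$. For $\eta\in P_l^+$, let $b_\eta$ be the unique element of $B_l$
with $\eps(b_\eta)=\eta$, and put $\eta'=\vp(b_\eta)$. By (d), the map
$\eta\mapsto\eta'$ permutes $P_l^+$. We make the two assumptions of
\cite[Theorem 5.4]{KK}. The first is that
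\begin{equation}\label{eq:sigma}
\eta'=\sigma^{-1}\eta\quad(l\ge1,\ \eta\in P_l^+)
\quad\text{for a linear automorphism $\sigma$ of $\Pcl$.}
\end{equation}
The second is that the family is {\it coherent} in the sense of \cite{KKM}.
We need only the following part of that definition: there are a crystal
$B_\infty$, an element $b_\infty\in B_\infty$, and, for all $l\ge1$ and
$\eta\in P_l^+$, an embedding $T_\eta\otimes B_l\otimes T_{-\eta'}\to B_\infty$
taking $t_\eta\otimes b_\eta\otimes t_{-\eta'}$ to $b_\infty$. Explicitly, this
is an injective map $j_\eta:B_l\to B_\infty$ such that
\begin{equation}\label{eq:j}
j_\eta(b_\eta)=b_\infty,\qquad
\eps(j_\eta b)=\eps(b)-\eta,\qquad
\vp(j_\eta b)=\vp(b)-\eta',
\end{equation}
with $j_\eta(\te_ib)=\te_ij_\eta(b)$ if $\te_ib\ne0$, and
$j_\eta(\tf_ib)=\tf_ij_\eta(b)$ if $\tf_ib\ne0$.

Finally, we recall the basic property of perfect crystals.

\begin{theorem}[{\cite[\S4]{KMN1}}]\label{thm:KMN}
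Suppose $\rank\Gg>2$. For $l\ge1$ and $\eta\in P_l^+$, there is an isomorphism
$B(\eta)\otimes B_l\cong B(\eta')$ taking $u_\eta\otimes b_\eta$ to $u_{\eta'}$.
\end{theorem}

\section{Tensor Products with Highest Weight Crystals}

In this section $\rank\Gg>2$. Fix positive integers $k<l$ and $\lam\in P_k^+$.
Put $m=l-k$, choose $\xi\in P_m^+$, and set
\begin{align*}
X&=B(\lam)\otimes B_l, & x_0&=u_\lam\otimes b_{\lam+\xi},\\
Y&=B_m\otimes B(\lam'), & y_0&=b_\xi\otimes u_{\lam'}.
\end{align*}
By \eqref{eq:eps}, $\eps(x_0)=\xi$. For $d\in B_m$ and any dominant $\eta$, we
have $\eps(d\otimes u_\eta)=\eps(d)$ and
$\te_i(d\otimes u_\eta)=\te_id\otimes u_\eta$. In particular
$B_m\otimes u_\eta$ is closed in $B_m\otimes B(\eta)$.

\begin{lemma}\label{lem:raise}
{\rm(a)} Every element of $X$ can be raised to $x_0$.

{\rm(b)} There is an isomorphism $R:B_l\otimes B_k\to B_k\otimes B_l$.
\end{lemma}

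\begin{proof}
(a) If $\te_ia\ne0$ for $a\in B(\lam)$, then $\te_i$, applied repeatedly to
$a\otimes b$, eventually acts on $a$. Hence every element of $X$ can be raised
to one of the form $u_\lam\otimes b$. Put $\mu=\lam+\xi$. By Theorem
\ref{thm:KMN}, some word $\be$ takes $u_\mu\otimes b$ to $u_\mu\otimes b_\mu$.
Each letter $\te_i$ of $\be$ acts on the second factor, so at that moment the
second factor has $\eps_i>\lan h_i,\mu\ran\ge\lan h_i,\lam\ran$. Therefore
$\be(u_\lam\otimes b)=u_\lam\otimes b_\mu=x_0$.

(b) By (a) and Theorem \ref{thm:KMN},
$X\cong B(\sigma\lam)\otimes(B_k\otimes B_l)$ is connected. So is its factor
$B_k\otimes B_l$, and Proposition \ref{prop:R} applies.
\end{proof}

\begin{lemma}\label{lem:start}
For each $\eta\in P_k^+$ there is an $\te$-embedding
$$\theta_\eta:B_m\otimes u_{\eta'}\to B(\eta)\otimes B_l$$
with image in $u_\eta\otimes B_l$.
\end{lemma}

\begin{proof}
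Suppose that $d\in B_m$ and $b\in B_l$ satisfy $j_\xi(d)=j_{\eta+\xi}(b)$. By
\eqref{eq:sigma} and \eqref{eq:j},
\begin{equation}\label{eq:shift}
\eps(b)=\eps(d)+\eta,\qquad \vp(b)=\vp(d)+\eta'.
\end{equation}
Since $\eta$ and $\eta'$ are dominant, $\te_id\ne0$ implies $\te_ib\ne0$ and
$j_\xi(\te_id)=j_{\eta+\xi}(\te_ib)$, and likewise for $\tf_i$. Now $B_m$ is
connected and $j_\xi(b_\xi)=j_{\eta+\xi}(b_{\eta+\xi})$. Hence every $d$ has
such a partner $b=\psi_\eta(d)$. The map $\psi_\eta$ is injective, and
$\psi_\eta(\te_id)=\te_i\psi_\eta(d)$ if $\te_id\ne0$.

Set $\theta_\eta(d\otimes u_{\eta'})=u_\eta\otimes\psi_\eta(d)$. By
\eqref{eq:shift}, $\theta_\eta$ preserves weights, and $\te_i$ acts on the
second factor of $u_\eta\otimes\psi_\eta(d)$ if $\te_id\ne0$ and gives $0$
otherwise.
\end{proof}

The following uniqueness property will make all our maps compatible.

\begin{lemma}\label{lem:unique}
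A closed subset $S$ of $Y$ containing $B_m\otimes u_{\lam'}$ has at most one
$\te$-embedding into $X$, and such an embedding takes $y_0$ to $x_0$.
\end{lemma}

\begin{proof}
Let $\theta$ be one, and let $y\in S$. A word which raises $\theta(y)$ to $x_0$
raises $y$ to an element $z\in S$ with $\theta(z)=x_0$. Since $\theta$ is
injective, $z$ does not depend on $y$. Taking $y$ in the closed set
$B_m\otimes u_{\lam'}$, we see that $z=d\otimes u_{\lam'}$ for some $d$. Then
$\eps(d)=\eps(z)=\eps(x_0)=\xi$, so $d=b_\xi$ and $z=y_0$.

Thus $\theta(y_0)=x_0$, and each $y\in S$ satisfies $\be y=y_0$ for some word
$\be$. If $\theta'$ is another $\te$-embedding, then
$\be\,\theta(y)=x_0=\be\,\theta'(y)$, whence $\theta(y)=\theta'(y)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{KK}}]\label{thm:main}
Let $\rank\Gg>2$, and let $\{B_l\}_{l\ge1}$ be a coherent family of perfect
crystals for which \eqref{eq:sigma} holds. If $0<k<l$, $\lam\in P_k^+$ and
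$\lam'=\sigma^{-1}\lam$, there is a unique isomorphism of crystals
$$\Phi:B_{l-k}\otimes B(\lam')\longrightarrow B(\lam)\otimes B_l.$$
\end{theorem}

\begin{proof}
Put $\lam_N=\sigma^N\lam\in P_k^+$, so that $\lam'_{N+1}=\lam_N$. Applying
Theorem \ref{thm:KMN} to $B_k$ repeatedly, we identify
$$B(\lam)=B(\lam_N)\otimes B_k^{\otimes N},\qquad
B(\lam')=B(\lam'_N)\otimes B_k^{\otimes N}.$$
Let $Q_N=u_{\lam'_N}\otimes B_k^{\otimes N}\subset B(\lam')$. We have
$$u_{\lam'_N}=u_{\lam'_{N+1}}\otimes b_{\lam_N},\qquad
\tf_iu_{\lam'_N}=u_{\lam'_{N+1}}\otimes\tf_ib_{\lam_N}.$$
Hence $Q_N\subset Q_{N+1}$ and $\tf_iQ_N\subset Q_{N+1}\sqcup\{0\}$, so the
$Q_N$ exhaust $B(\lam')$. Consequently $Y$ is the increasing union of the
closed subsets $Y_N=(B_m\otimes u_{\lam'_N})\otimes B_k^{\otimes N}$, $N\ge0$.

Define $\Phi_N:Y_N\to X$ as the composition
$$Y_N\xrightarrow{\ \theta_{\lam_N}\otimes\,\id\ }
B(\lam_N)\otimes B_l\otimes B_k^{\otimes N}
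\xrightarrow{\ \sim\ }
B(\lam_N)\otimes B_k^{\otimes N}\otimes B_l=X,$$
where the second arrow consists of $N$ applications of $R$. This is an
$\te$-embedding, so $\Phi_{N+1}|_{Y_N}=\Phi_N$ by Lemma \ref{lem:unique}. The
$\Phi_N$ therefore define an $\te$-embedding $\Phi:Y\to X$.

If $\tf_iy\ne0$, then $\te_i\Phi(\tf_iy)=\Phi(y)$, that is,
$\Phi(\tf_iy)=\tf_i\Phi(y)$. If $\tf_iy=0$, then $\tf_i\Phi(y)=0$ because $\Phi$
preserves $\vp_i$. So $\Phi$ commutes with all $\te_i$ and $\tf_i$. It is
surjective since $X$ is connected by Lemma \ref{lem:raise}\,(a), and it is
unique by Lemma \ref{lem:unique}.
\end{proof}

The description of the head given in \cite{KK} now comes out as a consequence.
Let $E(x)$ be the set of elements to which $x$ can be raised. The {\it head}
of $X$ consists of those $x$ for which $E(x')=E(x)$ whenever $x'\in E(x)$.

\begin{corollary}
The head of $B(\lam)\otimes B_l$ is
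$\Phi(B_m\otimes u_{\lam'})=u_\lam\otimes\psi_\lam(B_m)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:raise}\,(a), the head is
$E(x_0)=\Phi(E(b_\xi)\otimes u_{\lam'})$, so we must show that $S=E(b_\xi)$ is
all of $B_m$. An $i$-string with $s$ elements meets $S$ in its top $t$ elements
for some $t$, and these contribute $t(s-t)\ge0$ to
$n_i=\sum_{d\in S}\lan h_i,\wt d\ran$. The weights of $B_m$ have level zero, so
$\sum_ia_i^\vee n_i=0$. Hence $t=0$ or $t=s$ for every string, and $S=B_m$ by
connectedness.
\end{proof}

\begin{remark}
The condition $\rank\Gg>2$ was used only to quote Theorem \ref{thm:KMN}. For
the usual perfect crystals of type $A_1^{(1)}$ that theorem is also known
\cite{JMMO}. The same proof therefore covers this type, and in particular
Nakayashiki's original case.
\end{remark}

We close by making $\Phi$ explicit for $\Gg=A_n^{(1)}$ and $k=1$. Here $B_l$ is
the set of multisets of size $l$ in the letters $1,\dots,n+1$. We have
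$\Lam_j'=\Lam_{j+1}$ (indices modulo $n+1$), and $\psi_{\Lam_j}$ adds one
letter $j+1$. By the rule of Nakayashiki and Yamada \cite{NY}, $R$ takes
$b\otimes a\in B_l\otimes B_1$ to $a^*\otimes(b-a^*+a)$, where $a^*$ is the
largest letter of $b$ smaller than $a$, or the largest letter of $b$ if there
is no such letter. To compute $\Phi(d\otimes p)$, we thus go far enough to the
left in the path $p$, add one letter to $d$, and carry the result to the right
by this rule.

For instance, let $n=2$, $l=2$ and $\lam=\Lam_0$. Then
$$u_{\Lam_0}=\cdots\otimes1\otimes2\otimes3,\qquad
u_{\Lam_1}=\cdots\otimes2\otimes3\otimes1,\qquad
\tf_1u_{\Lam_1}=\cdots\otimes2\otimes3\otimes2.$$
The element $3\otimes\tf_1u_{\Lam_1}$ lies in $Y_1$, and $\lam_1=\Lam_2$. Since
$\psi_{\Lam_2}(3)=33$ and $R(33\otimes2)=3\otimes23$, we obtain
$\Phi(3\otimes\tf_1u_{\Lam_1})=u_{\Lam_0}\otimes23$.

\end{document}
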